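\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\Ht}{\mathcal H^2}
\newcommand{\mean}{\vec{\bf H}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\osc}{\mathop{\rm osc}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\\}{\hfill$\Box$\par\medskip}
\newenvironment{rem}{\par\noindent{\bf Remark:}\\}{\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Sharp rigidity estimates for nearly umbilical surfaces\\[1mm]
below the two-sphere threshold\\[2mm]
in arbitrary codimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}

\begin{quote}
{\bf Abstract:}
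De\,Lellis and M\"uller, and in higher codimension Lamm and Sch\"atzle, proved that a sphere $\Sigma\subseteq\R^n$ of area $4\pi$ has a conformal parametrization whose distance from the round one is at most a multiple of $\|A^0_\Sigma\|_{L^2}$. For $n\ge4$ this requires an energy bound strictly below the natural threshold $\|A^0_\Sigma\|_{L^2}^2=8\pi$, and the constant depends on $n$. We prove the estimate up to $8\pi$ in every codimension, with the constant $C/(8\pi-\|A^0_\Sigma\|^2_{L^2})$, where $C$ is absolute. The threshold and the rate are both optimal. The proof rests on a sharp quantitative Li--Yau inequality for spheres and a sharp form of the M\"uller--\v Sver\'ak estimate. We obtain these from the holonomy of a spinor bundle along circles.
\end{quote}
\vspace{.5cm}

\section{Introduction}\label{intro}

A connected surface all of whose points are umbilic lies in a plane or in a round sphere. De\,Lellis and M\"uller \cite{DM1,DM2} showed that in $\R^3$ this theorem of Codazzi is stable at a linear rate. For a smooth closed surface $\Sigma\subseteq\R^n$, $n\ge3$, we write $g$, $A$, $\mean$, $A^0=A-\frac12\mean g$ and $K$ for the metric, the second fundamental form, the mean curvature vector, the tracefree part of $A$ and the Gau\ss\ curvature. We put
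\[
\delta:=\|A^0_\Sigma\|_{L^2(\Sigma)},\qquad
\W(\Sigma):=\frac14\int_\Sigma|\mean|^2\dd\Ht .
\]
The Gau\ss\ equation and the Gau\ss--Bonnet theorem read
\begin{equation}\label{gauss}
K=\tfrac14|\mean|^2-\tfrac12|A^0|^2=\tfrac12|A|^2-|A^0|^2,\qquad
\W(\Sigma)=\tfrac12\delta^2+2\pi\chi(\Sigma).
\end{equation}

Lamm and Nguyen \cite{LN} proved qualitative stability in higher codimension, and Lamm and Sch\"atzle \cite{LS} recovered the linear rate. By \cite{LS} Theorem 1.2, a sphere of area $4\pi$ with
\begin{equation}\label{old.range}
\delta^2<2e_n=
\begin{cases}
8\pi&\text{for }n=3,\\
16\pi/3&\text{for }n=4,\\
4\pi&\text{for }n\ge5
\end{cases}
\end{equation}
has a conformal parametrization $f:S^2\to\Sigma$, $f^*g_{euc}=e^{2u}g_{S^2}$, which after a rigid motion satisfies
\begin{equation}\label{old.esti}
\|f-id_{S^2}\|_{W^{2,2}(S^2)}+\|u\|_{L^\infty(S^2)}\le C(n,2e_n-\delta^2)\,\delta .
\end{equation}
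Here $S^2$ is the unit sphere of $\R^3\subseteq\R^n$. Two spheres joined by a thin neck show that the range cannot extend past $8\pi$.

Bi and Zhou \cite{BZ} have since extended the linear estimate to integral varifolds, for Willmore energy near $4\pi$ and, if $n=3$, below $6\pi$. In the whole range $\W<8\pi$ there is the compactness theorem of Kuwert and Li \cite{KL}, which however controls the conformal factor only away from finitely many points. To our knowledge, (\ref{old.range}) has remained the largest range in which (\ref{old.esti}) is known.

In this article we reach $8\pi$ for every $n$, remove the dependence of the constants on $n$, and determine how they blow up at the threshold. Throughout, $C$ and $c$ are positive absolute constants, and $W^{2,2}$-norms are formed with the euclidean norm of $\R^n$. We first state the estimate for the second fundamental form and then the main result, Theorem \ref{thm.round}.

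\begin{theorem}\label{thm.funda}
Every smooth embedded closed connected surface $\Sigma\subseteq\R^n$ with $\Ht(\Sigma)=4\pi$ carries a measurable unit normal field $\mathcal N$ such that
\[
\|A_\Sigma-\mathcal Ng\|_{L^2(\Sigma)}\le C\delta,\qquad
\|K_\Sigma-1\|_{L^1(\Sigma)}\le C(\delta+\delta^2).
\]
\end{theorem}

\begin{rem}
With constants depending on $n$, this is proved in \cite{LS}. The arXiv version of Theorem 1.1 there has $\delta^2$ alone in the second estimate, but its proof gives the linear term. That term is needed: for the radial graph of $1+sY$, with $Y$ a spherical harmonic of degree two, $K-1=4sY+O(s^2)$, $\delta=O(s)$, and the area is $4\pi+O(s^2)$.
\end{rem}

For $\delta^2<8\pi$ we abbreviate
\begin{equation}\label{lambda}
\tau:=8\pi-\delta^2,\qquad \Lambda:=\frac{8\pi+\delta^2}{8\pi-\delta^2}.
\end{equation}
For a sphere, $\delta^2<8\pi$ is equivalent to $\W<8\pi$, and $\Lambda=\W/(8\pi-\W)$.

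\begin{theorem}\label{thm.round}
Let $\Sigma\subseteq\R^n$, $n\ge3$, be a smooth embedded closed connected surface with $\Ht(\Sigma)=4\pi$ and
\[
\|A^0_\Sigma\|^2_{L^2(\Sigma)}<8\pi .
\]
Then $\Sigma$ is a sphere, and it has a conformal parametrization $f:S^2\to\Sigma$, $f^*g_{euc}=e^{2u}g_{S^2}$, such that after a translation and a rotation
\begin{equation}\label{main}
\|f-id_{S^2}\|_{W^{2,2}(S^2)}+\|u\|_{L^\infty(S^2)}\le\frac C\tau\,\|A^0_\Sigma\|_{L^2(\Sigma)} .
\end{equation}
Moreover
\begin{equation}\label{main.osc}
\|u\|_{L^\infty(S^2)}\le\osc_{S^2}u\le\log\big(1+4\sqrt{\Lambda^4-1}\big).
\end{equation}
\end{theorem}

\begin{rem}
In Proposition \ref{ex.round} we construct spheres in $\R^3$ with $\tau\to0$ for which every conformal parametrization has $\|f-id_{S^2}\|_{W^{2,2}}\ge c/\tau$ and $\osc u\ge2\log(1/\tau)-C$. So for every $n$ the threshold $8\pi$ and the factor $1/\tau$ are optimal, and the bound for $\osc u$ is optimal up to an additive constant. The rate is new also for $n=3$.
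\end{rem}

We deduce both theorems from an inequality for pairs of points. For a conformal immersion $f:S^2\to\R^n$ with $f^*g_{euc}=e^{2u}g_{S^2}$ we define
\begin{equation}\label{rho}
\rho(x,y):=\frac{|f(x)-f(y)|}{e^{(u(x)+u(y))/2}\,|x-y|}\quad\text{for }x\ne y,\qquad\rho(x,x):=1,
\end{equation}
where $|x-y|$ is the distance in $\R^3$. A M\"obius transformation $\phi$ satisfies $|\phi(x)-\phi(y)|^2=|\phi'(x)|\,|\phi'(y)|\,|x-y|^2$. Hence $\rho$ is invariant under M\"obius transformations of the domain and of the target.

\begin{theorem}\label{thm.two}
Let $f:S^2\to\R^n$ be a smooth conformal immersion with $\W(f)<8\pi$. Then $\rho(x,q)\le\Lambda\,\rho(y,q)$ for all $x,y,q\in S^2$. In particular
\begin{equation}\label{two}
\frac{8\pi-\W(f)}{\W(f)}\le\rho(x,y)\le\frac{\W(f)}{8\pi-\W(f)}\qquad\text{for all }x,y\in S^2 .
\end{equation}
\end{theorem}

\begin{rem}
The lower bound says that every conformally immersed sphere satisfies
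\[
\W(f)\ge\frac{8\pi}{1+\rho(x,y)} .
\]
This interpolates between Willmore's inequality, where $x=y$, and the inequality of Li and Yau \cite{LY} for a double point. It is sharp at every energy between $4\pi$ and $8\pi$, see Proposition \ref{ex.two}. We do not claim that the upper bound in (\ref{two}) is sharp.
\end{rem}

After an inversion, Theorem \ref{thm.two} becomes a statement about conformal immersions of the plane.

\begin{theorem}\label{thm.plane}
Let $f:\C\to\R^n$ be a smooth complete conformal immersion with $f^*g_{euc}=e^{2u}g_{euc}$ and induced measure $\mu$. If
\[
\mathcal E:=\int_\C|A|^2\dd\mu<16\pi\qquad\text{and}\qquad\int_\C K\dd\mu=0,
\]
then
\[
\osc_\C u\le2\log\frac{16\pi+\mathcal E}{16\pi-\mathcal E}.
\]
\end{theorem}

\begin{rem}
Estimates of this type are due to M\"uller and \v Sver\'ak \cite{MS}. The versions of Kuwert and Sch\"atzle, \cite{KS} Theorem 6.1, and of Sch\"atzle, \cite{Sch} Theorem 5.1, cover $\mathcal E<4e_n$, and this is the origin of (\ref{old.range}). For $n=3$, \cite{KS} even needs only $\int|K|\dd\mu<8\pi$, so in that case only the constant is new. The constant is sharp for every value of $\mathcal E$, again by Proposition \ref{ex.two}.
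\end{rem}

The earlier proofs write $K\dd\mu$ as the pull-back of a K\"ahler form under the Gau\ss\ map and use Hardy space estimates. For $n\ge4$ the Grassmannian of oriented planes contains spheres with total curvature only $2\pi$, and this costs a factor of two in the general threshold. We use instead the bundle of spinors which are positive with respect to the tangent plane.

In \S\ref{hol} we consider an arbitrary subbundle of $S^2\times\C^N$ of degree zero and follow the eigenvalues of its holonomy along the circles which separate two given points. If the antiholomorphic part of its second fundamental form is small enough in operator norm, no eigenvalue can complete a turn in the positive direction. As the degree is zero, all of them then return to their starting point without winding. An isoholonomic inequality bounds the time they spend away from it. This gives a nonlinear Wente inequality with an explicit constant; for the sharp linear one see Baraket \cite{Bar} and Topping \cite{To1}.

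In \S\ref{conf} we apply this to spinors. There the antiholomorphic part is Clifford multiplication by $\mean$, which stretches all spinors by the same factor. This is why the codimension drops out. The identity is a form of the Dirac equation for restrictions of constant spinors, see Friedrich \cite{Fr} and B\"ar \cite{Baer}. We pass from the plane to the sphere by an inversion, as in \cite{LS} \S3, and then choose the parametrization with the smallest maximum of $u$.

In \S\ref{round} we prove Theorems \ref{thm.funda} and \ref{thm.round}. The expansion of $\int|\frac12\mean+f|^2$ is taken from \cite{LS} \S2, and the use of the operator $\Delta_{S^2}+2$ from \cite{DM1} \S6 and \cite{LS} \S4. Inequality (\ref{two}) takes the place of the varifold and compactness arguments of \cite{LS}. The appendix contains the examples.

\section{Holonomy along circles}\label{hol}

We begin with two estimates in one variable. The first is a version of the isoholonomic inequality of H\"ornedal and S\"onnerborn \cite{HS}, which answers a case of a problem of Montgomery \cite{Mo}. S\"onnerborn \cite{So} applies it to the eigenvectors of a holonomy of higher rank, as we shall do.

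\begin{proposition}\label{hol.loop}
Let $\alpha\in\R$ and $\varphi\in C^1([0,2\pi],\C^N)$ satisfy $|\varphi|=1$, $\langle\varphi',\varphi\rangle=0$ and $\varphi(2\pi)=e^{2\pi i\alpha}\varphi(0)$. Then
\[
\int_0^{2\pi}|\varphi'|^2\dd\theta\ge2\pi|\alpha|(1-|\alpha|).
\]
\end{proposition}

\begin{pf}
We expand $\varphi=\sum_{k\in\Z}c_ke^{i(k+\alpha)\theta}$. The assumptions give $\sum|c_k|^2=1$ and $\sum k|c_k|^2=-\alpha$. Since $k^2\ge|k|$,
\[
\frac1{2\pi}\int_0^{2\pi}|\varphi'|^2\dd\theta=\sum(k+\alpha)^2|c_k|^2=\sum k^2|c_k|^2-\alpha^2\ge|\alpha|-\alpha^2 .
\]
\end{pf}

\begin{proposition}\label{hol.ode}
Let $0\le m<1$, and let $P,Q:\R\to[0,m]$ be nondecreasing $C^1$-functions such that $\alpha:=P-Q$ satisfies
\begin{equation}\label{hol.constraint}
2|\alpha|(1-|\alpha|)\le\big(\sqrt{P'}+\sqrt{Q'}\big)^2 .
\end{equation}
Then
\[
\int_\R\max(\alpha,0)\dd t\le\log\frac{1+m}{1-m}.
\]
\end{proposition}

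\begin{pf}
The functions $a:=1+m-2P$ and $b:=1-m+2Q$ take values in $[1-m,1+m]$, and $a+b=2(1-\alpha)$. Where $\alpha>0$, we get from (\ref{hol.constraint}) and the Cauchy--Schwarz inequality
\[
\alpha\,(a+b)\le\big(\sqrt{P'}+\sqrt{Q'}\big)^2\le(a+b)\Big(\frac{P'}a+\frac{Q'}b\Big).
\]
Therefore $\max(\alpha,0)\le P'/a+Q'/b=\frac12(\log(b/a))'$ on all of $\R$. The claim follows since $|\log(b/a)|\le\log\frac{1+m}{1-m}$.
\end{pf}

Let $Gr(r,N)$ be the compact manifold of orthogonal projections of $\C^N$ of rank $r\ge1$. For a map $\Pi$ from a Riemann surface to $Gr(r,N)$ we define, in a holomorphic chart $x^1+ix^2$,
\begin{equation}\label{hol.def}
B_k:=(\partial_k\Pi)\Pi,\qquad B_\pm:=B_1\pm iB_2,\qquad\Omega:=B_+^*B_+-B_-^*B_- .
\end{equation}
The matrices $B_k$ map $E:=\mathop{\rm im}\Pi$ to $E^\perp$ and vanish on $E^\perp$. A holomorphic change of chart multiplies $B_\pm$ by scalars whose squared modulus is the Jacobian. Hence $\|B_+\|^2\dd x$ and $\tr\Omega\dd x$ do not depend on the chart. Here $\|\cdot\|$ is the operator norm.

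\begin{proposition}\label{hol.wente}
Let $\Pi\in W^{1,2}(S^2,Gr(r,N))$ satisfy
\begin{equation}\label{hol.ass}
\int_{S^2}\tr\Omega\dd x=0\qquad\text{and}\qquad m:=\frac1{4\pi}\int_{S^2}\|B_+\|^2\dd x<1 .
\end{equation}
Then there is $v\in L^\infty(S^2)$ which solves $-\Delta v=\frac1r\tr\Omega$ weakly in every holomorphic chart and satisfies
\[
\osc_{S^2}v\le2\log\frac{1+m}{1-m}.
\]
\end{proposition}

\begin{pf}
We first assume that $\Pi$ is real analytic. We fix two points $x\ne y$ and a holomorphic coordinate $t+i\theta\in\C/2\pi i\Z$ on $S^2\setminus\{x,y\}$, with $t\to-\infty$ at $x$ and $t\to\infty$ at $y$. The connection $\nabla=\Pi\,{\rm d}$ on $E$ satisfies $\partial_k\varphi=\nabla_k\varphi+B_k\varphi$ for sections $\varphi$ of $E$. Since $\Pi\,\partial_k\Pi=B_k^*$, its curvature is
\[
[\nabla_t,\nabla_\theta]=B_1^*B_2-B_2^*B_1=-\tfrac i2\Omega .
\]

Let $V(t,\theta):\C^r\to E(t,\theta)$, $0\le\theta\le2\pi$, be isometries with $\nabla_tV(t,0)=0$ and $\nabla_\theta V=0$. They solve linear differential equations with real analytic coefficients and are therefore real analytic. The holonomy is the unitary matrix $U(t)$ defined by
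\[
V(t,2\pi)=V(t,0)U(t).
\]
As $\partial_\theta V=B_2V$ and $\|B_2\|=O(e^{-|t|})$, the matrix $U(t)$ tends to the identity for $t\to\pm\infty$. Further
\[
\partial_\theta(V^*\nabla_tV)=V^*[\nabla_\theta,\nabla_t]V=\tfrac i2V^*\Omega V .
\]
The matrix $V^*\nabla_tV$ vanishes at $\theta=0$ and equals $U^*U'$ at $\theta=2\pi$. Hence
\begin{equation}\label{hol.deriv}
U^*U'=\frac i2\int_0^{2\pi}V^*\Omega V\dd\theta .
\end{equation}

By Rellich's theorem, a real analytic family of unitary matrices on an interval has an orthonormal basis of eigenvectors which, together with the eigenvalues, is real analytic; see \cite{Ka} Chapter II, Theorem 1.10 and \S6.2. We write $U\xi_j=e^{2\pi i\alpha_j}\xi_j$, $j=1,\dots,r$, with real analytic $\alpha_j:\R\to\R$. Each $\alpha_j$ converges to an integer at either end, and we normalize $\alpha_j(-\infty)=0$.

The vectors $\varphi_j(t,\theta):=V(t,\theta)\xi_j(t)$ form an orthonormal basis of $E(t,\theta)$. We put
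\[
P_j(t):=\frac1{4\pi}\int_{-\infty}^t\int_0^{2\pi}|B_+\varphi_j|^2,\qquad
Q_j(t):=\frac1{4\pi}\int_{-\infty}^t\int_0^{2\pi}|B_-\varphi_j|^2 .
\]
Differentiating the eigenvalue equation gives $2\pi i\alpha_j'=\langle U^*U'\xi_j,\xi_j\rangle$. So (\ref{hol.deriv}) yields
\begin{equation}\label{hol.phase}
\alpha_j=P_j-Q_j,\qquad\sum_{j=1}^r\alpha_j'=\frac1{4\pi}\int_0^{2\pi}\tr\Omega\dd\theta ,
\end{equation}
and in particular
\begin{equation}\label{hol.degree}
\frac1{4\pi}\int_{S^2}\tr\Omega\dd x=\sum_{j=1}^r\alpha_j(\infty)\in\Z .
\end{equation}
Up to here we have not used (\ref{hol.ass}).

Now $\alpha_j(\infty)\le P_j(\infty)\le m<1$, so none of the integers $\alpha_j(\infty)$ is positive. Their sum is zero by (\ref{hol.degree}), so all of them vanish. We conclude
\[
Q_j(\infty)=P_j(\infty)\le m\qquad\text{for every }j .
\]
For fixed $t$, the curve $\varphi_j(t,\cdot)$ satisfies the assumptions of Proposition \ref{hol.loop}, because $\partial_\theta\varphi_j=B_2\varphi_j\in E^\perp$. As $2iB_2=B_+-B_-$, the triangle inequality in $L^2(0,2\pi)$ gives
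\[
2\pi|\alpha_j|(1-|\alpha_j|)\le\int_0^{2\pi}|B_2\varphi_j|^2\dd\theta\le\pi\Big(\sqrt{P_j'}+\sqrt{Q_j'}\Big)^2 .
\]
Thus Proposition \ref{hol.ode} applies to each pair $P_j,Q_j$.

By (\ref{hol.ass}) the equation for $v$ has a smooth solution on $S^2$. Let $\bar v(t)$ be its mean over $\theta$. Then $\bar v'(-\infty)=0$ and, by (\ref{hol.phase}), $\bar v''=-\frac2r\sum_j\alpha_j'$. Hence $\bar v'=-\frac2r\sum_j\alpha_j$ and
\[
v(x)-v(y)\le\frac2r\sum_{j=1}^r\int_\R\max(\alpha_j,0)\dd t\le2\log\frac{1+m}{1-m}.
\]
Since $x$ and $y$ were arbitrary, this is the assertion for real analytic $\Pi$.

In general we use that smooth maps from a closed surface to a compact manifold are dense in $W^{1,2}$, see \cite{SU} \S4. A smooth $\Pi$ is in turn a $C^1$-limit of real analytic ones: we approximate it by polynomials with hermitian values and take the spectral projection for the eigenvalues near $1$. So there are real analytic $\Pi_k\to\Pi$ in $W^{1,2}$ and almost everywhere. Then $m_k\to m$ and $\tr\Omega_k\to\tr\Omega$ in $L^1$. The integers in (\ref{hol.degree}) tend to zero, so $\Pi_k$ satisfies (\ref{hol.ass}) for large $k$. The solutions $v_k$ with mean zero are uniformly bounded, and any weak$^*$ limit of them has the required properties.
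\end{pf}

\section{Conformal parametrization}\label{conf}

We fix a linear map $\gamma$ from $\R^n$ to the hermitian $N\times N$-matrices with
\[
\gamma(w)\gamma(w')+\gamma(w')\gamma(w)=2\langle w,w'\rangle .
\]
For instance, $\gamma(w)$ can be the sum of exterior and interior multiplication by $w$ on the exterior algebra of $\C^n$. We have $|\gamma(w)\varphi|=|w|\,|\varphi|$.

\begin{proposition}\label{conf.spin}
Let $f:\C\to\R^n$ be a smooth conformal immersion with $f^*g_{euc}=e^{2u}g_{euc}$, and put
\[
e_k:=e^{-u}\partial_kf,\qquad\Gamma:=i\gamma(e_1)\gamma(e_2),\qquad\Pi:=\tfrac12(1+\Gamma).
\]
Then $\Pi$ takes values in $Gr(r,N)$ with $r=N/2$, and in the notation (\ref{hol.def})
\[
\|\partial_k\Pi\|\le|A|e^u,\qquad\|B_+\|^2=\tfrac14|\mean|^2e^{2u},\qquad\tfrac1r\tr\Omega=Ke^{2u}.
\]
\end{proposition}

\begin{pf}
We write $w$ for $\gamma(w)$. The matrix $\Gamma$ is a hermitian involution. It anticommutes with tangent vectors and commutes with normal vectors. So $e_1$ maps $E=\mathop{\rm im}\Pi$ isometrically onto $E^\perp$, whence $r=N/2$, and normal vectors preserve $E$ and $E^\perp$.

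Let $a_{kj}:=e^{-u}(\partial_k\partial_jf)^\perp$ be the normal part of $\partial_ke_j$. The tangential parts cancel in $\partial_k\Gamma$, and
\[
\partial_k\Gamma=i(a_{k1}e_2-a_{k2}e_1).
\]
This gives the first estimate. For $\varphi\in E$ we have $ie_2\varphi=e_1\varphi$, hence $B_k\varphi=\frac12(a_{k1}-ia_{k2})e_1\varphi$. With $w_1:=a_{11}-a_{22}$ and $w_2:=2a_{12}$ we obtain
\[
B_+\varphi=\tfrac12(a_{11}+a_{22})e_1\varphi,\qquad B_-\varphi=\tfrac12(w_1-iw_2)e_1\varphi .
\]
Since $a_{11}+a_{22}=e^u\mean$, it follows that $|B_+\varphi|=\frac12e^u|\mean|\,|\varphi|$ for every $\varphi\in E$. Next
\[
(w_1+iw_2)(w_1-iw_2)=|w_1|^2+|w_2|^2-i[w_1,w_2],
\]
and the commutator of two endomorphisms of $E^\perp$ has trace zero on $E^\perp$. Therefore $\tr B_-^*B_-=\frac r4(|w_1|^2+|w_2|^2)$ and
\[
\tfrac1r\tr\Omega=\tfrac14\big(|a_{11}+a_{22}|^2-|w_1|^2-|w_2|^2\big)=\langle a_{11},a_{22}\rangle-|a_{12}|^2=Ke^{2u}.
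\]
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm.plane}]
The map $\Pi$ of Proposition \ref{conf.spin} is bounded and has finite Dirichlet integral, so it belongs to $W^{1,2}$ on $S^2=\C\cup\{\infty\}$. From $\int K\dd\mu=0$ and (\ref{gauss}) we see that (\ref{hol.ass}) holds with
\[
m=\frac1{16\pi}\int_\C|\mean|^2\dd\mu=\frac{\mathcal E}{16\pi}<1 .
\]
Proposition \ref{hol.wente} provides a solution of $-\Delta v=Ke^{2u}$ with $\osc v\le2\log\frac{1+m}{1-m}$. As $u$ solves the same equation, $h:=u-v$ is harmonic on $\C$. The metric $e^{2h}g_{euc}$ is complete because $v$ is bounded. An entire function $F$ with $|F'|=e^h$ is a local isometry from this complete metric to the euclidean plane, hence a covering map, hence affine. So $h$ is constant, and $\osc u=\osc v$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm.two}]
By \cite{LY}, an immersion of a closed surface with $\W<8\pi$ is injective. We fix $q\in S^2$. The smooth function $|f-f(q)|^2-e^{2u(q)}|\cdot-q|^2$ vanishes to third order at $q$. Therefore $\log\rho(\cdot,q)$ is lipschitz on $S^2$, with value $0$ at $q$.

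The map $\Phi(x):=(x-q)/|x-q|^2$ takes $S^2\setminus\{q\}$ conformally onto a plane, which we identify with $\C$. Then
\[
\hat f:=\frac{f-f(q)}{|f-f(q)|^2}\circ\Phi^{-1}:\C\to\R^n
\]
is a conformal immersion, and $\hat f^*g_{euc}=e^{2\hat u}g_{euc}$ with
\begin{equation}\label{conf.inv}
\hat u(\Phi(x))=u(x)-2\log\frac{|f(x)-f(q)|}{|x-q|}=-2\log\rho(x,q)-u(q).
\end{equation}
Thus $\hat u$ is bounded, so that $\hat f$ is complete, and $|\nabla\hat u(z)|=O(|z|^{-2})$. The latter gives
\[
\int_{|z|<R}\hat K\dd\hat\mu=-\int_{|z|=R}\partial_\nu\hat u\to0\qquad\text{for }R\to\infty .
\]
The measure $|A^0|^2\dd\mu$ is invariant under inversions, see \cite{Ch}. By (\ref{gauss}) and monotone convergence we get $\int|\hat A|^2\dd\hat\mu=2\delta^2<16\pi$, and then $\int\hat K\dd\hat\mu=0$.

Theorem \ref{thm.plane} yields $\osc\hat u\le2\log\Lambda$. By (\ref{conf.inv}) this is the first assertion. Taking $x=q$ or $y=q$ in it gives (\ref{two}).
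\end{pf}

Theorem \ref{thm.two} holds for all conformal parametrizations of a given surface. We now select one of them.

\begin{proposition}\label{conf.bound}
Let $\Sigma\subseteq\R^n$ be a smooth embedded sphere with $\Ht(\Sigma)=4\pi$ and $\delta^2<8\pi$. Then $\Sigma$ has a conformal parametrization $f:S^2\to\Sigma$ which satisfies (\ref{main.osc}) and
\begin{equation}\label{conf.max}
\max_{S^2}e^u\le C\Lambda .
\end{equation}
\end{proposition}

\begin{pf}
Conformal parametrizations exist by the uniformization theorem. The M\"obius transformations of $S^2$ whose derivative is bounded by a given constant form a compact set. Hence we can choose $f$ so that $\max u$ is as small as possible.

We claim that the origin lies in the convex hull of $M:=\{u=\max u\}$. Otherwise there is $b\in\R^3$ with $\langle b,x\rangle>0$ on $M$. Let $\phi_s$ be the flow of the conformal vector field $\nabla\langle b,x\rangle$, whose divergence is $-2\langle b,x\rangle$. At the point $\phi_s^{-1}(y)$, the function $u$ belonging to $f\circ\phi_s$ has the value $u(y)-s\langle b,y\rangle+O(s^2)$. For small $s>0$ its maximum is less than $\max u$, which is a contradiction. So there is a probability measure $\nu_0$ on $M$ with barycentre $0$.

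Given $z\in S^2$, let $\nu_1$ be the measure with mass $1/2$ at $z$ and at $-z$. We put
\[
J_{ij}:=\iint\rho(x,y)^2|x-y|^2\dd\nu_i(x)\dd\nu_j(y)\qquad\text{for }i,j=0,1 .
\]
Both measures have barycentre $0$, so $\int|x-y|^2\dd\nu_j(y)=2$ for all $x\in S^2$. By Theorem \ref{thm.two}, $\max_y\rho(x,y)\le\Lambda\min_y\rho(x,y)$. It follows that
\begin{equation}\label{conf.J}
J_{ij}\ge2\Lambda^{-2},\qquad J_{01}\le\Lambda^2J_{00},\qquad J_{01}\le\Lambda^2J_{11}.
\end{equation}
For
\[
s:=\tfrac12\big(e^{\max u-u(z)}+e^{\max u-u(-z)}\big)
\]
the signed measure $\sigma:=e^{-u}(s\nu_0-\nu_1)$ has total mass zero. With (\ref{rho}) we get
\[
s^2J_{00}-2sJ_{01}+J_{11}=\iint|f(x)-f(y)|^2\dd\sigma(x)\dd\sigma(y)=-2\Big|\int f\dd\sigma\Big|^2\le0 .
\]
Together with (\ref{conf.J}) this gives $s^2+1\le2s\Lambda^2$, hence
\[
s\le\Lambda^2+\sqrt{\Lambda^4-1}\le1+2\sqrt{\Lambda^4-1}.
\]
Since $e^{\max u-u(z)}\le2s-1$, we have proved the bound for $\osc u$. The function $u$ has a zero, as $\int_{S^2}e^{2u}=4\pi$, and (\ref{main.osc}) follows.

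Finally, by \cite{To2} Theorem 1.1, a closed connected surface in $\R^n$ has diameter at most $C\int|\mean|\dd\Ht$, with $C$ independent of $n$. In our case this is at most $C$, and
\[
2\Lambda^{-2}\le J_{00}=e^{-2\max u}\iint|f(x)-f(y)|^2\dd\nu_0(x)\dd\nu_0(y)\le Ce^{-2\max u},
\]
which is (\ref{conf.max}).
\end{pf}

\section{Closeness to a round sphere}\label{round}

In this section $f$ is the parametrization of Proposition \ref{conf.bound}, and $\mu=e^{2u}\,area_{S^2}$. Integrals with no measure indicated are taken with respect to $area_{S^2}$.

\begin{proposition}\label{round.small}
Let $\Sigma\subseteq\R^n$ be a smooth embedded sphere with $\Ht(\Sigma)=4\pi$ and $\delta\le1$. After a translation and a rotation, and possibly after composing $f$ with a reflection of $S^2$,
\begin{equation}\label{round.esti}
\|f-id_{S^2}\|_{W^{2,2}(S^2)}+\|u\|_{L^\infty(S^2)}\le C\delta
\end{equation}
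and
\begin{equation}\label{round.mean}
\big\|\tfrac12|\mean|-1\big\|_{L^2(\Sigma)}\le C\delta .
\end{equation}
\end{proposition}

\begin{pf}
From (\ref{lambda}) and (\ref{main.osc}) we have
\begin{equation}\label{round.u}
\Lambda\le1+C\delta^2,\qquad\|u\|_{L^\infty(S^2)}\le C\delta .
\end{equation}
We translate so that $\int f\dd\mu=0$. Then $|f|\le\mathop{\rm diam}\Sigma\le C$. By (\ref{two}) and $|x-y|^2=2-2\langle x,y\rangle$,
\begin{align*}
8\pi\int|f|^2\dd\mu&=\iint|f(x)-f(y)|^2\dd\mu(x)\dd\mu(y)\\
&\le\Lambda^2\iint e^{3u(x)+3u(y)}|x-y|^2\le2\Lambda^2\Big(\int e^{3u}\Big)^2 .
\end{align*}
Since $e^{3u}\le1+\frac32(e^{2u}-1)+Cu^2$ and $\int e^{2u}=4\pi$, we see from (\ref{round.u}) that
\[
\int|f|^2\dd\mu\le4\pi+C\delta^2 .
\]
Integration by parts gives $\int\langle\mean,f\rangle\dd\mu=-8\pi$. With $\W(\Sigma)=4\pi+\delta^2/2$ we arrive at
\begin{equation}\label{round.H}
\int\big|\tfrac12\mean+f\big|^2\dd\mu=\W(\Sigma)-8\pi+\int|f|^2\dd\mu\le C\delta^2 .
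\end{equation}

As $\Delta_{S^2}f=e^{2u}\mean$, we have $\Delta_{S^2}f+2f=e^{2u}(\mean+2f)-2(e^{2u}-1)f$. By (\ref{round.u}) and (\ref{round.H}) the $L^2$-norm of this is at most $C\delta$. Let $l(x)=Lx$, with $L:\R^3\to\R^n$ linear, be the $L^2$-projection of $f$ onto the kernel of $\Delta_{S^2}+2$. We apply the elliptic estimate for this operator to each component of $f-l$ and sum the squares. We also apply the scalar Sobolev inequality to $\langle f-l,w\rangle$ for unit vectors $w$. Neither step introduces a dependence on $n$, and we obtain
\begin{equation}\label{round.l}
\|f-l\|_{W^{2,2}(S^2)}+\|f-l\|_{L^\infty(S^2)}\le C\delta .
\end{equation}

By (\ref{two}) and (\ref{round.u}), $|f(x)-f(-x)|$ differs from $2$ by at most $C\delta$. So (\ref{round.l}) implies
\[
\big|\,|Lx|-1\big|\le C\delta\quad\text{and}\quad\big|\,|f(x)|-1\big|\le C\delta\qquad\text{for all }x\in S^2 .
\]
The second inequality and (\ref{round.H}) give (\ref{round.mean}). The first says that the three singular values of $L$ are within $C\delta$ of $1$. By the polar decomposition, $L$ is then within $C\delta$ of a linear isometry $\R^3\to\R^n$. An orthogonal map of $\R^n$ turns this isometry into the inclusion, and (\ref{round.esti}) follows from (\ref{round.u}) and (\ref{round.l}). If the orthogonal map reverses orientation, we compose on both sides with the reflection in the first coordinate.
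\end{pf}

\begin{pf}[Proof of Theorem \ref{thm.round}]
Every closed surface has $\W\ge4\pi$, and every projective plane in $\R^n$ has $\W\ge6\pi$ by \cite{LY} Theorem 4. So $\chi(\Sigma)\le1$ would imply $\delta^2=2\W(\Sigma)-4\pi\chi(\Sigma)\ge8\pi$. Hence $\Sigma$ is a sphere, and Proposition \ref{conf.bound} gives $f$ with (\ref{main.osc}).

For $\delta\le1$, the estimate (\ref{main}) follows from Proposition \ref{round.small}, as $\tau\le8\pi$. For $\delta>1$ we translate so that $\int f=0$. Then (\ref{conf.max}) gives
\[
\|f\|^2_{W^{2,2}(S^2)}\le C\int|\Delta_{S^2}f|^2=C\int|\mean|^2e^{2u}\dd\mu\le C\Lambda^2 ,
\]
and (\ref{main.osc}) gives $\|u\|_{L^\infty(S^2)}\le\log(5\Lambda^2)\le C\Lambda$. Since $1\le\Lambda\le16\pi/\tau\le16\pi\delta/\tau$, we get (\ref{main}) in this case too.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm.funda}]
We take $\mathcal N=\mean/|\mean|$ where $\mean\ne0$, and any measurable unit normal elsewhere. Then
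\[
|A-\mathcal Ng|^2=|A^0|^2+2\big(\tfrac12|\mean|-1\big)^2,\qquad
K-1=\big(\tfrac12|\mean|-1\big)\big(\tfrac12|\mean|+1\big)-\tfrac12|A^0|^2 .
\]
For $\delta\le1$ the surface is a sphere, and both estimates follow from (\ref{round.mean}). For $\delta>1$ they follow from $\int|\mean|^2\dd\Ht\le2\delta^2+16\pi\le C\delta^2$, which holds by (\ref{gauss}) and $\chi(\Sigma)\le2$.
\end{pf}

\bigskip
\noindent{\LARGE\bf Appendix}

\appendix
\section{Extremal surfaces}\label{ex}

For a smooth integrable function $\vartheta:\R\to[0,\pi)$, let $r>0$ and $h\ge0$ solve
\[
r'=r\cos\vartheta,\qquad h'=r\sin\vartheta,\qquad h(-\infty)=0 .
\]
We consider the surface of revolution
\[
X(z):=(r(t)e^{i\theta},h(t))\in\C\times\R,\qquad z=e^{t+i\theta}.
\]
It is conformal with $e^u=r/|z|$, and its principal curvatures are $\vartheta'/r$ and $\sin\vartheta/r$. If $\vartheta$ has compact support, then $X$ is affine near $0$ and near $\infty$. So it is a smooth complete immersion of $\C$ with $\int K\dd\mu=0$ and
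\begin{equation}\label{ex.formulas}
\mathcal E=2\pi\int_\R(\vartheta'^2+\sin^2\vartheta)\dd t,\qquad u(0)-u(\infty)=\int_\R(1-\cos\vartheta)\dd t .
\end{equation}
With $e_3=(0,1)\in\C\times\R$, the map $F:=(X+e_3)/|X+e_3|^2$ then extends to a smooth conformal immersion of $S^2=\C\cup\{\infty\}$ into the closed unit ball. It has $\delta^2=\mathcal E/2$, and it is an embedding if $\mathcal E<16\pi$. By M\"obius invariance its function $\rho$ is given by
\begin{equation}\label{ex.rho}
\rho(z,w)=\frac{|X(z)-X(w)|}{\sqrt{r(z)r(w)}}\,\frac{\sqrt{|z|\,|w|}}{|z-w|},\qquad
\rho(0,\infty)=e^{(u(\infty)-u(0))/2},
\end{equation}
where $r(z)$ stands for $r(\log|z|)$.

\begin{proposition}\label{ex.two}
Let $0<m<1$. There is a sequence of immersions $X$ as in Theorem \ref{thm.plane} with $\mathcal E\to16\pi m$ and $\osc u\to2\log\frac{1+m}{1-m}$. The corresponding spheres $F$ satisfy $\W\to4\pi(1+m)$ and $\rho(0,\infty)\to\frac{1-m}{1+m}$.
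\end{proposition}

\begin{pf}
We define $\vartheta_m$ by
\[
\tan\frac{\vartheta_m(t)}2=\frac m{\sqrt{1-m^2}\,\cosh(mt)}.
\]
Its profile curve is one of the asymptotically geodesic elastic curves of the hyperbolic plane, see Langer and Singer \cite{LaSi}. In terms of $T=\tanh(mt)$,
\[
1-\cos\vartheta_m=\frac{2m^2(1-T^2)}{1-m^2T^2},\qquad
\vartheta_m'^2+\sin^2\vartheta_m=\frac{4m^2(1-m^2)(1-T^2)(1+m^2T^2)}{(1-m^2T^2)^2}.
\]
As ${\rm d}T=m(1-T^2)\dd t$, the integrals of these functions over $\R$ are $2\log\frac{1+m}{1-m}$ and $8m$. We take $\vartheta(t)=\eta(t/R)\vartheta_m(t)$, where $\eta\in C_0^\infty(\R,[0,1])$ equals $1$ on $[-1,1]$, and let $R\to\infty$. Since $\vartheta_m$ and $\vartheta_m'$ decay exponentially and $u$ is monotone in $|z|$, the claims follow from (\ref{ex.formulas}) and (\ref{ex.rho}).
\end{pf}

\begin{proposition}\label{ex.round}
There is a sequence of smooth embedded spheres in $\R^3$ of area $4\pi$ with $0<\tau\to0$, all of whose conformal parametrizations satisfy
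\[
\|\Delta_{S^2}f\|_{L^2(S^2)}\ge\frac c\tau,\qquad\osc_{S^2}u\ge2\log\frac1\tau-C .
\]
\end{proposition}

\begin{pf}
We put $\varepsilon:=(1-m)/(1+m)$ and normalize $r(0)=\sqrt\varepsilon$. Differentiation shows that the surface belonging to $\vartheta_m$ is
\[
X_m(z)=\frac1{\varepsilon+|z|^{2m}}\Big(\sqrt\varepsilon\,(1+\varepsilon|z|^{2m})\,z,\ (1-\varepsilon^2)|z|^{1+m}\Big).
\]
For $\varepsilon\to0$ we have $\varepsilon^{1-m}\to1$. Hence, smoothly on compact subsets of $\C\setminus\{0\}$,
\begin{equation}\label{ex.limits}
X_m(\varepsilon^{1/2}w)\to\frac{(w,|w|^2)}{1+|w|^2},\qquad X_m(\varepsilon^{-3/2}w)\to(w,1).
\end{equation}
Moreover $r/\varepsilon\to2$ on the circle $|z|=\varepsilon^{-1/2}$.

We cut off $\vartheta_m$ as in the previous proof. On $|t|\le R$ this leaves $r$ unchanged and changes $h$ by a constant which tends to $0$ for $R\to\infty$. We choose $R=R(\varepsilon)$ so large that the limits above persist and $\tau/\varepsilon\to16\pi$.

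The area of $F$ is at least $c$ by (\ref{ex.limits}). It is at most $\W(F)<8\pi$, because $2\int{\rm d}\mu=-\int\langle\mean,F\rangle\dd\mu$ and $|F|\le1$. So a dilation by a factor between $c$ and $C$ normalizes the area to $4\pi$.

We consider the sets
\[
D_0:=\{|z|=\varepsilon^{-1/2}\},\quad D_1:=\{1\le\varepsilon^{-1/2}|z|\le2\},\quad D_2:=\{1\le\varepsilon^{3/2}|z|\le2\}.
\]
For small $\varepsilon$, their images under $X$ are bounded and have mutual distances at least $c$, and the same is then true for $F$. The images $F(D_1)$ and $F(D_2)$ converge smoothly to pieces of round spheres, so each of them carries Willmore energy at least $c$. From (\ref{ex.rho}) we read off
\[
\rho\le C\varepsilon\ \text{ on }D_1\times D_2,\qquad\rho\ge c\ \text{ on }D_0\times(D_1\cup D_2).
\]

Now let $f$ be any conformal parametrization of the normalized surface. We denote the corresponding subsets of $S^2$ again by $D_i$, and recall that $\rho$ does not depend on the parametrization. By (\ref{rho}), $e^{u(x_1)+u(x_2)}\ge c\varepsilon^{-2}$ for all $x_1\in D_1$ and $x_2\in D_2$. Hence $e^u\ge c/\varepsilon$ on all of $D_1$ or on all of $D_2$, and
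\[
\int_{S^2}|\Delta_{S^2}f|^2=\int|\mean|^2e^{2u}\dd\mu\ge c\varepsilon^{-2}.
\]
Finally we pick $x_i\in D_i$ for $i=0,1,2$. After exchanging the indices $1$ and $2$ if necessary, $|x_0-x_2|\ge\frac12|x_1-x_2|$. Then
\[
e^{u(x_1)-u(x_0)}=\frac{|f(x_1)-f(x_2)|^2}{|f(x_0)-f(x_2)|^2}\cdot\frac{\rho(x_0,x_2)^2}{\rho(x_1,x_2)^2}\cdot\frac{|x_0-x_2|^2}{|x_1-x_2|^2}\ge c\varepsilon^{-2},
\]
which gives the bound for the oscillation.
\end{pf}

\end{document}
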